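# A short proof of the Gritschacher–Villarreal theorem on coset posets of nilpotent subgroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gritschacher and Villarreal studied the poset of cosets of subgroups of class at most 2 in a nilpotent group of class at most 3. Under a centrality hypothesis, they proved that it is simply connected exactly when the group is 2-Engel, and 2-connected exactly when the group has class at most 2. We give a short proof of their theorem in its full homological form. The main step uses only the permutations $g\mapsto x^3gx^2$ and cancellation of words. The same proof shows that the connectivity statements hold with no nilpotency assumption.

## 1. Introduction

Write $[x,y]=x^{-1}y^{-1}xy$, $[x,y,z]=[[x,y],z]$ and $\Gamma^3(G)=[[G,G],G]$. A group is *nil-2* if it is nilpotent of class at most 2. It is *2-Engel* if $[x,y,y]=1$ for all $x,y$.

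Let $\mathscr C$ be the poset of left cosets of nil-2 subgroups of $G$, ordered by inclusion. Let $EG$ be the contractible simplicial set whose $n$-simplices are all tuples in $G^{n+1}$, with faces given by deleting an entry. Let $E=E(3,G)\subseteq EG$ consist of the tuples contained in some member of $\mathscr C$. Thus

$$
(x,\ xa_1,\ \dots,\ xa_1\cdots a_n)\in E
\quad\Longleftrightarrow\quad
\langle a_1,\dots,a_n\rangle\text{ is nil-2}. \tag{1}
$$

In particular, $E$ contains every vertex and edge of $EG$. It is standard that $\mathscr C\simeq E$ (see [AH, Section 1]); the appendix recalls why.

The centrality hypothesis is the following.

> **(C)** For every nil-2 subgroup $H\le G$ we have $[H,H]^3\le Z(G)$.

### Previous results

Okay [O, Proposition 2.2] showed that a group is the colimit of its abelian subgroups only if it is abelian. Equivalently, the poset of cosets of abelian subgroups is simply connected only for abelian groups. Antolín-Camarena and Villarreal [AV] gave another proof. Gritschacher and Villarreal disproved Okay's conjectured analogue for higher nilpotency class and proved the following.

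**Theorem A** ([GV, Theorem 3.4]). *Let $G$ be nilpotent of class at most 3 and satisfy (C). Let $e$ be the exponent of $\Gamma^3(G)$, with $e=0$ if there is no finite exponent. Then:*

1. *$H_1(E;\mathbb Z/e)=0$ if and only if $G$ is 2-Engel.*
2. *$H_1(E;\mathbb Z/e)=H_2(E;\mathbb Z/e)=0$ if and only if $G$ is nil-2.*

They deduce the corresponding statements on 1- and 2-connectivity of $\mathscr C$ when $G$ has class at most 3 and $e$ divides 3 [GV, Theorem 1.1].

Theirs is the only proof we know of. Its core is the verification that $(x,y)\mapsto[x,y,xy]$ is a cocycle on $E$, by a page-long expansion of triple commutators and the Hall–Witt identity. A second expansion, together with the identity $[a,b,c]=[c,a,b]$ for 2-Engel groups, handles degree two.

### What is new

We prove Theorem A without either expansion or either of these identities. In degree one we replace the commutator cocycle by the permutations

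$$
\rho_x\colon G\to G,\qquad \rho_x(g)=x^3gx^2 .
$$

Under (C), the map $x\mapsto\rho_x$ is a homomorphism on each nil-2 subgroup. The topological hypothesis makes it a homomorphism on all of $G$, and this forces the 2-Engel law. In degree two, a change of coordinates reduces the computation to one line.

The argument also proves a new result, which extends [GV, Theorem 1.1] to groups that are not assumed nilpotent.

**Theorem B.** *Let $G$ be any group satisfying (C). Then:*

1. *$\mathscr C$ is simply connected if and only if $G$ is 2-Engel.*
2. *$\mathscr C$ is 2-connected if and only if $G$ is nil-2.*

**Credit for ideas.** Testing with a map that is multiplicative on each subgroup of a family is Okay's method; he applies it to inversion. The map $\rho$ was suggested by Levi's theorem that a group in which cubing is an endomorphism is 2-Engel [L], though we do not use that theorem. The easy implications, and the plan of evaluating an obstruction on the boundary of a simplex of $EG$, are as in [GV]. No result of [GV] is used in the proofs.

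## 2. The permutations $\rho_x$

Note that $\rho_1=\mathrm{id}$, that $\rho_{x^{-1}}=\rho_x^{-1}$, and that $\rho_x\rho_y(g)=x^3y^3\,g\,y^2x^2$.

**Lemma 1.** *If $G$ satisfies (C) and $\langle x,y\rangle$ is nil-2, then $\rho_x\rho_y=\rho_{xy}$.*

*Proof.* We have $xy=yxk$, where $k=[x,y]$ commutes with $x$ and $y$. Three swaps $xy\to yx$ turn $xxxyyy$ into $xyxyxy$, and three turn $xyxy$ into $yyxx$. Hence

$$
x^3y^3\,g\,y^2x^2=(xy)^3\,k^3gk^{-3}\,(xy)^2 .
$$

By (C), $k^3$ commutes with $g$. ∎

**Lemma 2.** *If $\rho_x\rho_y=\rho_{xy}$ for all $x,y\in G$, then $G$ is 2-Engel.*

*Proof.* Given $a,t\in G$, put $b=tat^{-1}$ and $c=tbt^{-1}$. Then $(at)^2=ab\,t^2$, $(at)^3=abc\,t^3$ and $t^2a^2=c^2t^2$. Evaluate $\rho_{at}=\rho_a\rho_t$ at $t^{-3}g$, and cancel $a$ on the left and $t^2$ on the right. This gives the first of the identities

$$
bc\,g\,ab=a^2g\,c^2,\qquad ba\,g\,cb=c^2g\,a^2\qquad(g\in G).
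$$

The second follows on replacing $(a,t)$ by $(c,t^{-1})$, which interchanges $a$ and $c$ and fixes $b$.

Taking $g=a^{-1}$ in both gives $ac^2=bcb=c^2a$. Taking $g=1$ in the first now gives

$$
bc\cdot ab=a^2c^2=ac^2\cdot a=bc\cdot ba .
$$

So $ab=ba$, that is, every element commutes with its conjugates. In particular, $y$ commutes with $[x,y]=(x^{-1}yx)^{-1}y$. ∎

## 3. Degree one

**Proposition 3.** *Let $G$ satisfy (C). Then $G$ is 2-Engel if either*

- *(a) $E$ is simply connected, or*
- *(b) $G$ has class at most 3 and $H_1(E;\mathbb Z/e)=0$.*

*Proof.* Label each edge $(x,xa)$ of $E$ by $\rho_a$. By (1) and Lemma 1, the edges of a 2-simplex $(x,xa,xab)$ of $E$ carry the labels $\rho_a$, $\rho_b$ and $\rho_{ab}=\rho_a\rho_b$. Multiplying labels along edge loops therefore defines a homomorphism

$$
\mu\colon\pi_1(E,1)\to\operatorname{Sym}(G).
$$

For any $x,y\in G$, it sends the loop $1\to x\to xy\to 1$ to $\rho_x\rho_y\rho_{xy}^{-1}$. By Lemma 2, it suffices to show that $\mu$ is trivial. This settles (a).

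In case (b), the subgroup $A=\Gamma^3(G)$ is central. Every $\sigma$ in the image of $\mu$ has the form $\rho_{a_1}\cdots\rho_{a_n}$ with $a_1\cdots a_n=1$. The group $G/A$ is nil-2, so it satisfies (C), and Lemma 1 applied to it gives $\sigma(g)\in gA$ for all $g$. Since $A$ is central, we also have $\sigma(gz)=\sigma(g)z$ for $z\in A$. Hence, for each fixed $g$, the map

$$
\pi_1(E,1)\to A,\qquad \gamma\mapsto g^{-1}\cdot\mu(\gamma)(g),
$$

is a homomorphism. As $A$ is a $\mathbb Z/e$-module, this homomorphism factors through $H_1(E;\mathbb Z/e)=0$. So every $\mu(\gamma)$ fixes every $g$. ∎

## 4. Degree two

In a group of class at most 3, the map $(a,b,c)\mapsto[a,b,c]\in\Gamma^3(G)$ is a homomorphism in each variable. This standard fact follows from $[xy,z]=[x,z]^y[y,z]$ and $[x,yz]=[x,z][x,y]^z$. We write $\Gamma^3(G)$ additively.

**Proposition 4.** *Let $G$ have class at most 3. If $E$ contains the 2-skeleton of $EG$ and $H_2(E;\mathbb Z/e)=0$, then $G$ is nil-2.*

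*Proof.* Define a $\mathbb Z/e$-linear map $\omega$ on the (unnormalized) 2-chains by $\omega(x,xa,xab)=[x,a,b]$. For any 3-simplex $s=(x,xa,xab,xabc)$ of $EG$,

$$
\omega(\partial s)=[xa,b,c]-[x,ab,c]+[x,a,bc]-[x,a,b]=[a,b,c].
$$

By (1), this is zero when $s\in E$. So $\omega$ vanishes on the 2-boundaries of $E$, and hence on all 2-cycles of $E$, because $H_2(E;\mathbb Z/e)=0$. But $\partial s$ is a 2-cycle of $E$ for every 3-simplex $s$ of $EG$. Thus $[a,b,c]=0$ for all $a,b,c$. ∎

For 2-Engel groups, $\omega$ agrees with the degree-two cochain of [GV]. Writing it in the coordinates of the bar construction removes the need for Engel identities.

## 5. Proofs of the theorems

**The "if" directions of both theorems.** Suppose $G$ is 2-Engel. Then $[a,b]=[b,a]^{-1}$ commutes with both $a$ and $b$, so $\langle a,b\rangle$ is nil-2 for all $a,b$. By (1), $E$ contains the 2-skeleton of the contractible $EG$, and so it is simply connected. If $G$ is nil-2, then $E=EG$ is contractible.

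**Theorem A, "only if".** Part 1 is Proposition 3(b). In part 2, $G$ is 2-Engel by part 1. So $E$ contains the 2-skeleton of $EG$, and Proposition 4 applies. ∎

**Theorem B, "only if".** Since $\mathscr C\simeq E$, part 1 is Proposition 3(a). In part 2, $G$ is 2-Engel by part 1, so $E$ contains the 2-skeleton of $EG$. Every 2-Engel group is nilpotent of class at most 3, by a classical theorem [R, 12.3.6]. As $E$ is 2-connected, $H_2(E;\mathbb Z/e)=0$, and Proposition 4 applies. ∎

**Recovering [GV, Theorem 1.1].** Suppose $G$ has class at most 3 and $e$ divides 3. For $u\in[G,G]$ and $g\in G$ we have $[u^3,g]=[u,g]^3=1$. So (C) holds, and Theorem B gives the result. The appeal to [R, 12.3.6] is unnecessary here, since the class bound is assumed. That citation is needed only for the extension to arbitrary groups.

**Remark.** Condition (C) does not imply nilpotency. For example, it holds in the wreath product $C_3\wr\mathbb Z$, whose derived subgroup has exponent 3. It cannot be dropped from part 1 of either theorem: the unitriangular group $U_4(\mathbb F_2)$ has class 3 and is not 2-Engel, yet its poset $\mathscr C$ is simply connected [GV, Theorem 4.1].

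## Appendix: the standard equivalence $\mathscr C\simeq E$

Theorem A does not need this equivalence. We use the nerve theorem: if a CW complex is covered by subcomplexes whose finite intersections are all empty or contractible, then it is homotopy equivalent to the nerve of the cover.

To each coset $C\in\mathscr C$ attach two contractible subcomplexes: the cone $\mathscr C_{\le C}\subseteq\mathscr C$, and the simplicial subset of $E$ consisting of all tuples with entries in $C$. These cover $\mathscr C$ and $E$ respectively. A finite intersection of members of $\mathscr C$ is either empty or a member $D$ of $\mathscr C$. In each cover, the corresponding subcomplexes then intersect in the empty set or in the subcomplex attached to $D$. So the two covers satisfy the hypothesis of the nerve theorem and have the same nerve.
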